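\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iy}{\infty}

\title{The generalized $c\mu$ rule is within a constant factor of optimal\\ at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a single server shared by many classes of customers, with convex holding or delay costs, when the law of the arrivals is unknown. The generalized $c\mu$ rule is known to be optimal in the heavy-traffic limit. We prove that, with no limit taken, it is within a constant factor of optimal. The factor is determined by the growth exponent $p$ of the costs. It does not depend on the load, the number of classes, the rates or the discounting.

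For holding costs the arrivals may be arbitrary. When costs are charged on workloads, the bound holds pathwise with the factor $p^p$, and no online policy has a smaller factor. For delay costs we obtain the factor $p^p$ with exponential service and independent stationary arrival streams. Under Poisson arrivals we extend this to service laws with decreasing hazard rates. In the $M/G/1$ queue with known sizes, the rule minimizes the weighted $p$-th moment of the response time to within a factor $(2p)^p$.

\medskip\noindent{\bf AMS subject classifications.} 60K25, 90B22, 90B36, 68M20, 68W27.

\medskip\noindent{\bf Keywords:} generalized $c\mu$ rule, model uncertainty, convex costs, approximation ratio, minimax optimality.
\end{abstract}

\section{Introduction}

We consider one server that attends to several classes of customers, or jobs. A decision maker chooses at each moment whom to serve. She pays either a \emph{holding cost}
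\[
\E\int_0^\iy\varrho(t)\sum_i C_i(N_i(t))\,dt,
\]
where $N_i$ counts the jobs of class $i$ and $\varrho$ is a discount function, or a \emph{delay cost}, under which a class-$i$ job of age $a$ costs $c_i(a)$ per unit time. The functions $C_i$ are convex and the functions $c_i$ are nondecreasing. The law of the arrivals is not known to her. The \emph{generalized $c\mu$ rule} serves the class with the largest $\mu_iC_i'(N_i)$, or the job with the largest $\mu_ic_i(a)$, where $\mu_i$ is the service rate. We ask how much can be lost by using it.

With linear costs and memoryless service nothing is lost, whatever the arrivals \cite{BVW}. The convex problem goes back to Haji and Newell \cite{HN}. Its optimal policy is unknown in general, even for Poisson arrivals and exponential service, and the theory is mostly asymptotic. Van Mieghem \cite{vM} proved that the rule is optimal in the diffusion limit. This was carried over to flexible servers by Mandelbaum and Stolyar \cite{MS}, and to moderate deviations by Atar and Saha \cite{AS}. Our starting point is the paper of Cohen and Saha \cite{CS}, who showed that asymptotic optimality survives when an adversary perturbs the rates and pays a divergence penalty. In these results the classes are fixed and the load tends to one. For other loads there are heuristics based on Whittle's index \cite{AGNO,Aalto,LGHS}, and an optimal index policy for a special instance \cite{GLHS}. We know of no earlier bound on the ratio to the optimal cost, for any policy, that is uniform in the load and in the number of classes.

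The main contribution of this paper is a set of such bounds for the generalized $c\mu$ rule itself. Suppose that the costs grow with exponent at most $p$, in the sense of Assumptions \ref{asH} and \ref{asD} below.
\begin{enumerate}
\item If holding costs are charged on workloads, then on every input and at every time the cost of the rule is at most $p^p$ times that of any schedule. No online policy has a better constant. For identical costs the rule is exactly minimax, for each number of classes (Theorem \ref{thmW}).
\item If holding costs are charged on queue lengths and service is exponential, as in the reference model of \cite{CS}, the rule is within a factor $K_p$ of optimal for every arrival process. Here $K_1=1$ and $K_2=13$ (Theorem \ref{thmH}).
\item For delay costs, exponential service and independent stationary arrival streams, the factor is $p^p$. With Poisson arrivals, a version of the rule comes arbitrarily close to this factor for all service laws with decreasing hazard rate (Theorem \ref{thmD}).
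\item In the $M/G/1$ queue with known sizes, or with sizes that are new better than used in expectation, the factor for the weighted $p$-th moment of the response time is $(2p)^p$ (Theorem \ref{thmM}).
\end{enumerate}
In each case the competing policy may know all future arrivals. For example, in every $M/G/1$ queue, serving the job with the largest ratio of age to size minimizes the second moment of the response time to within a factor $16$. This is a preemptive form of the response-ratio rule \cite{BH}. Our bounds are constant-factor bounds, so they complement the limit theorems of \cite{vM,CS} and do not imply them.

Some related results come from online algorithms. For the length of the longest of $I$ identical queues, the best competitive ratio is of order $\log I$ \cite{DS,BFLN,FK}. Our adversary in Section \ref{sec3} is a weighted form of the one used there. The constant $p^p$ parallels the ratio of order $p$ for load balancing in the $L_p$ norm \cite{AAGKKV}. For delay costs, Bansal and Pruhs \cite{BP} showed that no online policy has a bounded ratio for the $p$-th moment, $1<p<\iy$, on arbitrary inputs, and obtained bounded ratios by giving the online server extra speed. So some assumption on the arrivals is needed in our fourth result. We show that Poisson arrivals suffice, with no extra speed.

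All the proofs write the cost as an integral over $\theta$ of the work whose index exceeds $\theta$. This device is known from the analysis of the Gittins policy \cite{SGH} and of fractional flow time \cite{BLMP}. The new step is to compare this work with that of another policy although the indices change over time. For holding costs we arrange each queue as a stack, which freezes the indices. For delay costs we observe that work reaches level $\theta$ as a thinned and delayed copy of the input, and we prove that such delays cannot increase the relevant expected backlog. In both cases the error is a fraction $(p-1)/p$ of the rule's own cost, and is absorbed as in the proof of Doob's $L^p$ inequality. The last result also uses the Poisson structure of overtaking under accumulating priorities \cite{STZ}.

Section \ref{sec2} describes the model and the robust problem. Section \ref{sec3} solves a deterministic game for workloads. Section \ref{sec4} states and proves the results for the stochastic model.

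\subsection{Notation}
We write $[I]=\{1,\ldots,I\}$, $\R_+=[0,\iy)$, $a\wedge b=\min\{a,b\}$ and $a^+=\max\{a,0\}$. For a distribution function $G$, let $\bar G=1-G$. Paths are right-continuous and vanish before time $0$. Quantities under the generalized $c\mu$ rule carry a star.

\section{The queueing model}\label{sec2}

\subsection{Jobs and policies}
Job $j$ has an arrival time $a_j\ge0$, a type $y_j$ and a size $S_j>0$. Finitely many jobs arrive in each bounded interval. We call the collection $(a_j,y_j)_j$ the \emph{arrival data}. Given the arrival data, the sizes are independent, and $S_j$ has a law $G_{y_j}$ with finite mean $1/\mu_{y_j}$. We abbreviate $G_{y_j}$ to $G_j$, and likewise for other functions of the type. The type may carry any information about the size. In particular, sizes are \emph{known} if every $G_y$ is a point mass.

The server works at unit rate. It may preempt, divide its effort or idle. A policy is \emph{admissible} if its service rates at time $t$ are measurable functions of the entire arrival data, of an independent randomization, and of the completions observed up to $t$. Let $x_j^\pi(t)$ be the service that job $j$ has received by time $t$ under $\pi$. The observations involve the size of an unfinished job only through the event $\{S_j>x_j^\pi(t)\}$. Hence:
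\begin{itemize}
\item[(R)] Given the observations up to $t$, the sizes of the unfinished jobs are independent, and $S_j$ has the law $G_j$ conditioned on exceeding $x_j^\pi(t)$.
\end{itemize}
We make no assumption on the load.

\subsection{The robust optimization problem}
Fix $p\ge1$ and a nonincreasing function $\varrho:\R_+\to\R_+$. For the holding cost, the types are $i\in[I]$, and $N_i^\pi(t)$ is the number of type-$i$ jobs present at time $t$. For the delay cost, the space of types is arbitrary. The two costs are
\begin{align*}
J_H(\pi)&=\E\int_0^\iy\varrho(t)\sum_{i=1}^IC_i(N_i^\pi(t))\,dt,\\
J_D(\pi)&=\E\int_0^\iy\varrho(t)\sum_{j:\,a_j\le t}c_j(t-a_j)\one\{x_j^\pi(t)<S_j\}\,dt .
\end{align*}
Taking $\varrho=T^{-1}\one_{[0,T]}$ and letting $T\to\iy$ shows that our bounds also hold for long-run average costs.

\begin{assumption}\label{asH}
Each $C_i:\R_+\to\R_+$ is convex and continuously differentiable, $C_i(0)=0$, and $xC_i'(x)\le pC_i(x)$ for all $x\ge 0$.
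\end{assumption}

\begin{assumption}\label{asD}
Each $c_y:\R_+\to\R_+$ is continuous, nondecreasing and continuously differentiable on $(0,\iy)$, with $ac_y'(a)\le(p-1)c_y(a)$ for all $a>0$. Moreover, $\E\sum_{j:\,a_j\le T}c_j(T)<\iy$ for every $T$.
\end{assumption}

Polynomials of degree at most $p$ with nonnegative coefficients and no constant term are allowed, both as $C_i$ and as the total delay cost $\int_0^\cdot c_y$. The assumptions imply that
\begin{equation}\label{growth}
C_i(rx)\le\max\{r,r^p\}\,C_i(x)\quad(r\ge0),\qquad c_y(pa)\le p^{p-1}c_y(a).
\end{equation}
By convexity, Assumption \ref{asH} also gives
\begin{equation}\label{young}
C_i(z)\ge C_i(x)+C_i'(x)(z-x)\ge C_i'(x)z-(p-1)C_i(x),\qquad x,z\ge0 .
\end{equation}

To model uncertainty, let $\mathcal Q$ be a family of laws for the input, let $\mathcal L:\mathcal Q\to\R_+$ be a penalty, and let $J^\Q$ be either cost under $\Q$. The robust value is
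\[
V=\inf_\pi\sup_{\Q\in\mathcal Q}\{J^\Q(\pi)-\mathcal L(\Q)\}.
\]
We will show that a single policy $\pi^*$ satisfies $J^\Q(\pi^*)\le KJ^\Q(\pi)$ for all $\pi$ and all $\Q$ in a large family. It follows that, for every subfamily $\mathcal Q$ and every penalty,
\[
\sup_{\Q\in\mathcal Q}\{J^\Q(\pi^*)-K\mathcal L(\Q)\}\le KV.
\]
In particular, for $\mathcal L=0$ the worst-case cost of $\pi^*$ is at most $KV$. From now on we therefore work with one law at a time.

\section{The workload problem: a deterministic game}\label{sec3}

\subsection{The game setup}
In this section sizes are observed and costs are charged on work. An \emph{input} is a sequence of arrivals, finitely many in each bounded interval, each of which adds an amount of work to one of $I$ classes. A \emph{schedule} divides at most a unit of effort among the nonempty classes. We identify it with the resulting vector of workloads. An \emph{online policy} builds a schedule $x^\pi$, possibly at random, without seeing future arrivals. The adversary chooses the input and the horizon, and the payoff is a ratio:
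\[
\mathcal R(\pi)=\sup_{\text{input},\,T}\ \frac{\E\int_0^T\sum_iC_i(x_i^\pi(t))\,dt}{\inf_{y}\int_0^T\sum_iC_i(y_i(t))\,dt}.
\]
The infimum is over all schedules $y$, and cases with a zero denominator are omitted.

To define the generalized $c\mu$ rule here, picture the work of class $i$ as the interval $(0,x_i]$, and give the point $z$ the \emph{label} $C_i'(z)$. Arriving work is placed on top. The rule removes points at unit rate in decreasing order of their labels. Ties go to the lowest class number, and within a class to the top. For strictly convex costs, this shares the effort among the nonempty classes with the largest $C_i'(x_i)$.

\subsection{The solution of the game}
For $y\in\R_+^I$, let $(Hy)_k=\sum_{m=k}^Iy_m/m$. For a cost function $C$, set
\[
\Lambda_I(C)=\sup_{y\in\R_+^I\setminus\{0\}}\frac{\sum_kC((Hy)_k)}{\sum_kC(y_k)}.
\]

\begin{theorem}\label{thmW}
\begin{enumerate}
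\item[(i)] Under Assumption \ref{asH}, for every input, every schedule $y$ and every $t$,
\[
\sum_iC_i(x_i^*(t))\le\sum_iC_i(p\,y_i(t))\le p^p\sum_iC_i(y_i(t)).
\]
\item[(ii)] Let all the $C_i$ equal one strictly convex, continuously differentiable function $C:\R_+\to\R_+$ with $C(0)=0$. Then, with no growth condition,
\[
\mathcal R(\pi^*)=\inf_\pi\mathcal R(\pi)=\Lambda_I(C),
\]
where the infimum is over online policies.
\item[(iii)] If $C(x)=x^p$ with $p>1$, then $\Lambda_I(C)\to p^p$ as $I\to\iy$. For $C$ as in (ii), $\sup_I\Lambda_I(C)<\iy$ if and only if $C$ satisfies Assumption \ref{asH} for some $p$.
\end{enumerate}
\end{theorem}

Part (i) is pathwise, so it holds under any probability measure and passes to any monotone risk measure. The proof rests on the following lemma, which needs no growth condition. For $\theta\ge0$, let $n_i(\theta)=\sup\{z\ge0:C_i'(z)\le\theta\}$, with $\sup\emptyset=0$. The work with label above $\theta$ is
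\[
W_\theta(t)=\sum_i(x_i^*(t)-n_i(\theta))^+ .
\]

\begin{lemma}\label{lemW}
For every schedule $y$ and all $t,\theta\ge0$,
\[
W_\theta(t)\le\sum_i\one\{C_i'(x_i^*(t))\ge\theta\}\,y_i(t).
\]
\end{lemma}
\begin{proof}
Assume that $W_\theta(t)>0$. Let $s$ be the start of the current busy period of $W_\theta$, so that $W_\theta(s-)=0$ and $W_\theta>0$ on $[s,t]$. On this interval the rule works at full rate, and only on points with labels above $\theta$. Hence the work that received such labels during $[s,t]$ equals $W_\theta(t)+t-s$.

Suppose that class $i$ received some of this work. Its workload then exceeded $n_i(\theta)$, and no point below $n_i(\theta)$ was removed afterwards. So $x_i^*(t)\ge n_i(\theta)$, and thus $C_i'(x_i^*(t))\ge\theta$. Therefore the classes counted on the right-hand side received at least $W_\theta(t)+t-s$ units of work during $[s,t]$. No schedule can have removed more than $t-s$ of it.
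\end{proof}

We also use a standard fact about majorization. Let $u,v\in\R_+^I$, with $u$ nonincreasing, and let $C$ be as in (ii). Then
\begin{equation}\label{major}
\sum_{i\le k}u_i\le\sum_{i\le k}v_i\ \text{ for all }k\quad\Longrightarrow\quad\sum_iC(u_i)\le\sum_iC(v_i).
\end{equation}
To see this, sum $C(v_i)-C(u_i)\ge C'(u_i)(v_i-u_i)$ by parts, noting that $C'(u_i)$ is nonnegative and nonincreasing in $i$.

\begin{proof}[Proof of Theorem \ref{thmW}]
(i) Write $x=x^*(t)$ and $y=y(t)$. Since $\int_0^\iy(x_i-n_i(\theta))^+d\theta=C_i(x_i)$, integrating Lemma \ref{lemW} over $\theta$ gives
\[
\sum_iC_i(x_i)\le\sum_iC_i'(x_i)y_i .
\]
By \eqref{young} with $z=py_i$,
\[
\sum_iC_i(py_i)\ge p\sum_iC_i'(x_i)y_i-(p-1)\sum_iC_i(x_i)\ge\sum_iC_i(x_i).
\]
The second inequality in (i) follows from \eqref{growth}.

\smallskip
(ii) \emph{Upper bound.} Number the classes so that $x_1\ge\dots\ge x_I$, and put $x_{I+1}=0$. Let $z_m=m(x_m-x_{m+1})$, so that $x=Hz$. Apply Lemma \ref{lemW} with $\theta=C'(n)$ and let $n\downarrow x_{k+1}$. This yields
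\[
\sum_{m\le k}z_m=\sum_{i\le k}(x_i-x_{k+1})\le\sum_{i\le k}y_i,\qquad k\in[I].
\]
For any vector $z$ we have
\begin{equation}\label{Hsum}
\sum_{i\le k}(Hz)_i=\sum_m\min\{1,k/m\}\,z_m=\sum_{m<k}z_m+k(Hz)_k .
\end{equation}
The weights $\min\{1,k/m\}$ are nonincreasing in $m$. Summation by parts therefore shows that the partial sums of $x=Hz$ are at most those of $Hy$. By \eqref{major},
\[
\sum_iC(x_i)\le\sum_kC((Hy)_k)\le\Lambda_I(C)\sum_kC(y_k).
\]
Hence $\mathcal R(\pi^*)\le\Lambda_I(C)$.

\emph{Lower bound.} Fix $y\in\R_+^I\setminus\{0\}$ and $\delta>0$. Let $\sigma$ be a uniform random permutation of $[I]$, and let $B_m=\{\sigma_1,\ldots,\sigma_m\}$. The input consists of stages $m=I,I-1,\ldots,1$, followed by a final stage. Stage $m$ adds $y_m$ to each class in $B_m$ and then lasts for $(m-1)y_m$ units of time. The final stage adds $\delta$ to class $\sigma_1$ at its start and again every $\delta$ units of time.

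A schedule that knows $\sigma$ can empty the classes of $B_{m-1}$ during stage $m$, and serve class $\sigma_1$ in the final stage. Its cost rate in the final stage is at most $C(y_1+\delta)+\sum_{m\ge2}C(y_m)$.

Now fix an online policy. Let $e_m$ be the expected average workload of the classes in $B_m$ at the end of stage $m$, and put $e_{I+1}=0$. Given the past, $B_m$ is a uniform $m$-subset of $B_{m+1}$. Also, stage $m$ raises the total workload of $B_m$ by at least $y_m$. Hence $e_m\ge e_{m+1}+y_m/m$, and so $e_k\ge(Hy)_k$. Each later stage $m<k$ raises the total workload of $B_k$ by at least $y_m$, and in the final stage this total never falls below its value at the end of stage $1$. By \eqref{Hsum}, at every time $t$ of the final stage,
\[
\sum_{i\le k}\E\,x^\pi_{\sigma_i}(t)\ge k(Hy)_k+\sum_{m<k}y_m=\sum_{i\le k}(Hy)_i,\qquad k\in[I].
\]
Jensen's inequality and \eqref{major} give $\E\sum_iC(x_i^\pi(t))\ge\sum_kC((Hy)_k)$. For each horizon $T$, some value of $\sigma$ makes the policy's cost at least its average over $\sigma$. Letting $T\to\iy$ and then $\delta\to0$, and taking the supremum over $y$, we obtain $\mathcal R(\pi)\ge\Lambda_I(C)$.

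\smallskip
(iii) Under Assumption \ref{asH}, parts (i) and (ii) give $\Lambda_I(C)\le p^p$. For $C(x)=x^p$, take $y_m=m^{-1/p}$, the usual test sequence for Hardy's inequality. For $k\le\varepsilon I$,
\[
(Hy)_k\ge p(k^{-1/p}-I^{-1/p})\ge p(1-\varepsilon^{1/p})k^{-1/p}.
\]
Both $\sum_{k\le\varepsilon I}1/k$ and $\sum_{k\le I}1/k$ are asymptotic to $\log I$. Hence $\liminf_I\Lambda_I(C)\ge p^p(1-\varepsilon^{1/p})^p$ for every $\varepsilon\in(0,1)$.

For a general $C$, take $y=(a,\ldots,a)$. Then $(Hy)_k\ge a\log(I/k)\ge2a$ for $k\le e^{-2}I$. So $\sup_I\Lambda_I(C)\ge e^{-2}C(2a)/C(a)$ for every $a>0$. If the supremum is finite, then $aC'(a)\le C(2a)\le pC(a)$ for some $p$ and all $a$.
\end{proof}

\section{Near-optimality of the generalized $c\mu$ rule}\label{sec4}

\subsection{The rule and the main results}
We return to the model of Section \ref{sec2}. For holding costs, the rule $\pi^*$ gives preemptive priority to the nonempty class with the largest $\mu_iC_i'(N_i)$. Ties go to the lowest class number. Let $\xi$ be exponential with mean $1$, and set
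\[
K_p=\E\max\{\zeta,\zeta^p\},\qquad \zeta=p\xi+p-1 .
\]
Then $K_1=1$ and $K_2=13$.

\begin{theorem}\label{thmH}
Suppose that Assumption \ref{asH} holds and that every $G_i$ is exponential. For every law of the arrival data, every admissible $\pi$ and every $t$,
\[
\E\sum_iC_i(N_i^*(t))\le K_p\,\E\sum_iC_i(N_i^\pi(t)).
\]
In particular, $J_H(\pi^*)\le K_pJ_H(\pi)$.
\end{theorem}

For delay costs we let the rate in the index depend on the attained service. For each type, let $\nu_y:\R_+\to(0,\iy)$ be a nonincreasing right-continuous step function, with finitely many steps in each bounded interval. The rule $\pi^*$ serves, preemptively, the job with the largest index
\[
\nu_j(x_j(t))\,c_j(t-a_j).
\]
Ties are broken in order of arrival. The choice $\nu_y\equiv\mu_y$ is the classical rule. We say that $\nu$ is \emph{$\Gamma$-accurate} if
\begin{equation}\label{acc}
\Gamma^{-1}\bar G_y(x)\le\int_x^\iy\nu_y(z)\bar G_y(z)\,dz\le\bar G_y(x)\qquad\text{for all $y$ and all $x\ge0$.}
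\end{equation}
We consider two kinds of arrivals.
\begin{itemize}
\item[(S)] There are finitely many types. Their arrival streams are independent stationary point processes, restricted to $\R_+$. Each $\nu_y$ is constant.
\item[(P)] Arrivals form a Poisson process of rate $\lambda$, with independent and identically distributed types.
\end{itemize}

\begin{theorem}\label{thmD}
Suppose that Assumption \ref{asD} holds, that $\nu$ is $\Gamma$-accurate, and that (S) or (P) holds. Then $J_D(\pi^*)\le\Gamma p^pJ_D(\pi)$ for every admissible $\pi$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For exponential sizes, $\nu_y\equiv\mu_y$ gives $\Gamma=1$.
\item If $G_y$ has a nonincreasing hazard rate $h$, then $\Gamma$ can be made arbitrarily close to $1$. Let $\nu_y$ be $h\wedge h(\delta)$, rounded down to a power of $1+\varepsilon$. Then \eqref{acc} holds for this type with $\Gamma=(1+\varepsilon)/\bar G_y(\delta)$.
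\item Suppose that the mean residual size of type $y$ always lies in $[m_y/\Gamma,m_y]$. Then $\nu_y\equiv1/m_y$ is $\Gamma$-accurate. So the service laws may also be uncertain.
\item Likewise, using rates $\tilde\mu_i$ in place of $\mu_i$ in Theorem \ref{thmH} amounts to using the costs $(\tilde\mu_i/\mu_i)C_i$. This multiplies $K_p$ by at most $\max_i(\tilde\mu_i/\mu_i)/\min_i(\tilde\mu_i/\mu_i)$.
\end{enumerate}
\end{remark}

The lower bound in \eqref{acc} fails for known sizes, because a job that is almost finished still pays its full cost. The next theorem covers this case for power costs. Recall that $G_y$ is \emph{new better than used in expectation} (NBUE) if $\mu_y\int_x^\iy\bar G_y(z)\,dz\le\bar G_y(x)$ for all $x$. Point masses and laws with increasing hazard rate are NBUE.

\begin{theorem}\label{thmM}
Suppose that (P) holds and that every $G_y$ is NBUE. Let $p>1$ and $c_y(a)=pw_ya^{p-1}$, where the weights $w_y>0$ have a finite mean. Thus a job with response time $\tau$ pays $w_y\tau^p$ before discounting. Then the rule with $\nu_y\equiv\mu_y$ satisfies $J_D(\pi^*)\le(2p)^pJ_D(\pi)$ for every admissible $\pi$.
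\end{theorem}

With known sizes, Theorem \ref{thmM} allows any joint law of size and weight, provided that the weight has a finite mean. It extends to higher moments the factor $2$ known for the mean response time under size-based priorities \cite{WHO}.

We do not claim that the constants in this section are sharp. We also leave open whether a factor depending only on $p$ can be attained for unknown sizes with an arbitrary law, or for known sizes with every cost allowed by Assumption \ref{asD}.

\subsection{Holding costs}
\begin{proof}[Proof of Theorem \ref{thmH}]
We condition on the arrival data, so that all the expectations below are finite. Run $\pi^*$ and $\pi$ on the same jobs with the same sizes.

Since sizes are exponential, the order of service within a class does not affect the law of $N^*$. We choose preemptive last-come first-served. Each class is then a stack, and a job keeps its position $k$, counted from the bottom, until it leaves. Give a class-$i$ job in position $k$ the label $\mu_iC_i'(k)$. The rule always serves a job with the largest label.

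Let $W_\theta(t)$ be the remaining work, under $\pi^*$, of the jobs with labels above $\theta$. Let $V_i$ be the remaining work of class $i$ under $\pi$ at time $t$, and write $N_i=N_i^*(t)$. We claim that
\begin{equation}\label{levH}
W_\theta(t)\le\sum_i\one\{\mu_iC_i'(N_i+1)>\theta\}\,V_i .
\end{equation}
Assume that $W_\theta(t)>0$, and let $s$ be the start of the current busy period of $W_\theta$. The jobs that arrived in $[s,t]$ and received labels above $\theta$ have total size $W_\theta(t)+t-s$. Under $\pi$, at least $W_\theta(t)$ of this work remains at time $t$.

Suppose that one of these jobs has class $i$, and let $k$ be the smallest position with $\mu_iC_i'(k)>\theta$. When the job arrived, positions $1,\ldots,k-1$ were occupied. Their occupants have labels at most $\theta$, so $\pi^*$ does not serve them during $[s,t]$. Hence $N_i+1\ge k$, which proves \eqref{levH}.

Integrate \eqref{levH} over $\theta$ and take expectations. By (R), the expected remaining size of each class-$i$ job present under $\pi^*$ is $1/\mu_i$. With $\Xi_i=\mu_iV_i$, we get
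\begin{equation}\label{meanH}
\E\sum_iC_i(N_i)\le\E\sum_i\sum_{k=1}^{N_i}C_i'(k)\le\E\sum_iC_i'(N_i+1)\,\Xi_i .
\end{equation}
Apply \eqref{young} with $x=N_i+1$ and $z=p\Xi_i+p-1$, and use $C_i(N_i+1)\le C_i(N_i)+C_i'(N_i+1)$. This gives
\[
pC_i'(N_i+1)\,\Xi_i\le C_i(p\Xi_i+p-1)\one\{Y_i\ge1\}+(p-1)C_i(N_i),
\]
where $Y_i=N_i^\pi(t)$. The indicator may be inserted because $\Xi_i=0$ when $Y_i=0$. Together with \eqref{meanH},
\[
\E\sum_iC_i(N_i)\le\E\sum_iC_i(p\Xi_i+p-1)\one\{Y_i\ge1\}.
\]
Let $g(r)=\max\{pr+p-1,(pr+p-1)^p\}$, which is convex on $\R_+$. On $\{Y_i\ge1\}$, \eqref{growth} gives $C_i(p\Xi_i+p-1)\le g(\Xi_i/Y_i)\,C_i(Y_i)$. By (R), given the observations of $\pi$, the ratio $\Xi_i/Y_i$ is an average of $Y_i$ independent copies of $\xi$. By convexity, the conditional mean of $g(\Xi_i/Y_i)$ is at most $\E g(\xi)=K_p$.
\end{proof}

\subsection{Delay costs}
We have $\varrho=\int_0^\iy\one\{\varrho>r\}\,dr$, and the costs are linear in $\varrho$. By monotone convergence, it suffices to treat $\varrho=\one_{[0,T]}$ with $T<\iy$. We assume this for the rest of the paper. Assumption \ref{asD} then makes $J_D(\pi)$ finite.

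\subsubsection{The fractional cost}
Cut job $j$ at the steps of $\nu_j$ into finitely many \emph{pieces} $l=1,2,\ldots$, with sizes $X_{jl}$ and rates $\nu_{j1}>\nu_{j2}>\cdots$. Give piece $(j,l)$ the index $\varphi_{jl}(a)=\nu_{jl}c_j(a)$ at age $a$. We regard all the pieces of a job as present from time $a_j$. Earlier pieces have higher indices, so $\pi^*$ always serves an unfinished piece with the largest index.

Let $R^\pi_{jl}(t)$ be the remaining size of the piece, and define the \emph{fractional cost}
\[
F(\pi)=\E\int_0^T\sum_{j:\,a_j\le t}\sum_l\varphi_{jl}(t-a_j)R^\pi_{jl}(t)\,dt .
\]
The sum $\sum_l\nu_{jl}R^\pi_{jl}(t)$ is the integral of $\nu_j$ from $x=x_j^\pi(t)$ to $S_j$. By (R), its conditional mean for an unfinished job is $\bar G_j(x)^{-1}\int_x^\iy\nu_j(z)\bar G_j(z)\,dz$. The two inequalities in \eqref{acc} therefore give, respectively,
\begin{equation}\label{FJ}
J_D(\pi)\le\Gamma F(\pi)\qquad\text{and}\qquad F(\pi)\le J_D(\pi).
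\end{equation}
So Theorem \ref{thmD} is a consequence of the next proposition.

\begin{proposition}\label{propF}
Suppose that Assumption \ref{asD}, the upper bound in \eqref{acc}, and (S) or (P) hold. Then $F(\pi^*)\le p^pF(\pi)$ for every admissible $\pi$.
\end{proposition}

\subsubsection{Delaying the pieces}
Extend the arrivals to a stationary process on the whole line. Suppose that every piece is given a deadline $d_{jl}\in[0,\iy]$ and a delay $D_{jl}\in[0,\iy)$. Both are functions of $y_j$ and $l$, and the deadlines are nondecreasing in $l$. For $t>0$, define
\[
L_D(t)=\sup_{0\le u\le t}\Big\{\sum_{j,l}X_{jl}\one\{d_{jl}\le t-a_j-D_{jl}\le u\}-u\Big\}\ge0 .
\]
Let $L_0(t)$ be the same quantity with all delays equal to zero. Note that $L_0(t)$ involves only arrivals in $[0,t]$.

\begin{lemma}\label{lemShift}
Under (S) or (P), $\E L_D(t)\le\E L_0(t)$.
\end{lemma}
\begin{proof}
Under (S), each job has one piece, and its delay depends only on its type. Shifting independent stationary streams does not change their joint law. So the two expectations are equal.

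Assume (P). By monotone convergence, we may assume that each job has at most $M$ pieces, each of size at most $M$. A job that arrives at time $a$ contributes to the sum the nondecreasing function
\[
f(u)=\sum_lX_l\one\{d_l\le v_l\le u\},\quad u\in[0,t],\qquad\text{where } v_l=t-a-D_l .
\]
The nonzero contributions form a Poisson process. Its intensity measure $m_D$ has mass at most $\lambda tM$. After padding with copies of the zero function, the sums in $L_D$ and $L_0$ each consist of a Poisson$(\lambda tM)$ number of independent and identically distributed terms. We replace the terms of one sum by those of the other, one at a time, as in Lindeberg's method. It is then enough to prove, for every bounded function $N$ on $[0,t]$, that
\begin{equation}\label{swap}
\int\Delta(f)\,m_D(df)\le\int\Delta(f)\,m_0(df),\qquad\text{where }\Delta(f)=\sup(N+f)-\sup N .
\end{equation}

Let $\gamma(v)=\sup_{[0,t]}N-\sup_{[v,t]}N$. This function is nonnegative and nondecreasing. Since $f$ is nondecreasing,
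\[
\Delta(f)=\sup_{0\le v\le t}\{f(v)-\gamma(v)\}.
\]
Fix the type and the size of the job, and put $P_l=X_1+\dots+X_l$, with $P_0=0$. Let $\psi_l(v)$ be the length of $(P_{l-1},P_l]\cap(\gamma(v),\iy)$. It is nonincreasing in $v$. The intervals $(P_{l-1},P_l]$ are disjoint, so their parts below $\gamma(v)$ have total length at most $\gamma(v)$. Hence, for every $v\in[0,t]$,
\[
f(v)-\gamma(v)\le\sum_l\psi_l(v)\one\{d_l\le v_l\le v\}\le\sum_l\psi_l(v_l)\one\{d_l\le v_l\le t\}.
\]
Take the supremum over $v$ and integrate over the arrival time. This gives
\begin{equation}\label{psi}
\int_\R\Delta(f)\,da\le\sum_l\int_0^t\psi_l(v)\one\{d_l\le v\}\,dv .
\end{equation}
The right-hand side does not involve the delays.

When the delays vanish, all the $v_l$ equal $v=t-a$. For $v\in[0,t]$, the pieces with $d_l\le v$ form an initial segment $\{1,\ldots,k\}$, and so $\Delta(f)=(P_k-\gamma(v))^+=\sum_{l\le k}\psi_l(v)$. Thus \eqref{psi} holds with equality in this case. Averaging over the type and the size proves \eqref{swap}.
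\end{proof}

\subsubsection{Proof of Proposition \ref{propF}}
For $\theta>0$, let $d_{jl}(\theta)=\inf\{a\ge0:\varphi_{jl}(a)>\theta\}$, with $\inf\emptyset=\iy$. This is nondecreasing in $l$. Say that piece $(j,l)$ becomes \emph{$\theta$-due} at time $a_j+d_{jl}(\theta)$. Let $W^\pi_\theta(t)$ be the remaining work, under $\pi$, of the pieces that are $\theta$-due by time $t$. Then
\begin{equation}\label{layer}
F(\pi)=\int_0^\iy\int_0^T\E W^\pi_\theta(t)\,dt\,d\theta .
\end{equation}
Fix $\theta$, and put $\theta'=\theta/p^{p-1}$. By \eqref{growth}, $\varphi_{jl}(a)>\theta$ implies $\varphi_{jl}(a/p)>\theta'$. Therefore
\begin{equation}\label{dd}
d_{jl}(\theta')\le d_{jl}(\theta)/p .
\end{equation}
We use Lemma \ref{lemShift} with the deadlines $d_{jl}(\theta')$. The delays are $D_{jl}=d_{jl}(\theta)$ when this is finite, and $D_{jl}=0$ otherwise.

\emph{Step 1: a lower bound for every policy.} Consider the pieces that arrive in $[t-u,t]$ and are $\theta'$-due by time $t$. They can have received at most $u$ units of service in total. Hence
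\begin{equation}\label{LB}
W^\pi_{\theta'}(t)\ge L_0(t).
\end{equation}

\emph{Step 2: an upper bound for the rule.} Let $e_{jl}=a_j+d_{jl}(\theta)$. When $e_{jl}<\iy$, let $r_{jl}(\theta)=R^*_{jl}(e_{jl})\le X_{jl}$ be the remaining size of the piece when it becomes $\theta$-due. A piece has index at most $\theta$ before time $e_{jl}$, and above $\theta$ after it. So, except at finitely many times in $[0,T]$, the rule serves a $\theta$-due piece whenever $W^*_\theta>0$.

If $W_\theta^*(t)>0$ and $s$ is the start of the current busy period of $W^*_\theta$, it follows that
\[
W_\theta^*(t)=\sum_{j,l}r_{jl}(\theta)\one\{s\le e_{jl}\le t\}-(t-s).
\]
For the pieces with $e_{jl}\le t-d_{jl}(\theta')$, replace $r_{jl}(\theta)$ by $X_{jl}$, and take $u=t-s$ in the definition of $L_D$. We obtain
\begin{equation}\label{UB}
W^*_\theta(t)\le L_D(t)+\sum_{j,l}r_{jl}(\theta)\one\{e_{jl}\le t<e_{jl}+d_{jl}(\theta')\}.
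\end{equation}
This also holds when $W^*_\theta(t)=0$. The last sum runs over the actual jobs, those with $a_j\ge0$.

\emph{Step 3: absorbing the error.} Integrate \eqref{UB} over $t\in[0,T]$, and apply Lemma \ref{lemShift}, \eqref{LB} and \eqref{dd}. This gives
\[
\int_0^T\E W^*_\theta(t)\,dt\le\int_0^T\E W^\pi_{\theta'}(t)\,dt+\frac1p\,\E\sum_{j,l}r_{jl}(\theta)\,d_{jl}(\theta)\one\{a_j+d_{jl}(\theta)\le T\}.
\]
Now integrate over $\theta$. By \eqref{layer}, the first term on the right contributes $p^{p-1}F(\pi)$. In the second term, substitute $\theta=\varphi_{jl}(a)$. Values of $\theta$ with $d_{jl}(\theta)=0$ contribute nothing. So a piece with $a_j\le T$ contributes
\[
\int_0^{T-a_j}R^*_{jl}(a_j+a)\,a\,\varphi_{jl}'(a)\,da\le(p-1)\int_0^{T-a_j}R^*_{jl}(a_j+a)\,\varphi_{jl}(a)\,da,
\]
by Assumption \ref{asD}. Summing over the pieces, we arrive at
\[
F(\pi^*)\le p^{p-1}F(\pi)+\frac{p-1}{p}F(\pi^*).
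\]
Since $F(\pi^*)\le J_D(\pi^*)<\iy$, this proves that $F(\pi^*)\le p^pF(\pi)$. \qed

\subsection{Moments of the response time}
\begin{proof}[Proof of Theorem \ref{thmM}]
The NBUE property is the upper bound in \eqref{acc} for $\nu_y\equiv\mu_y$. By Proposition \ref{propF} and \eqref{FJ}, $F(\pi^*)\le p^pJ_D(\pi)$. It remains to prove that
\begin{equation}\label{goalM}
J_D(\pi^*)\le2^pF(\pi^*).
\end{equation}
Both sides are expected sums over jobs. By the Mecke formula for Poisson processes \cite{LP}, it suffices to compare the two contributions of one \emph{tagged} job, added to the input at a fixed time $a<T$ with a fixed type $y$.

Measure time from $a$, and put $t=T-a$. Let $\tau(z)$ be the time at which the tagged job would have received $z$ units of service if its size were infinite. Its index does not depend on its size $S$, so $\tau(\cdot)$ is independent of $S$. Let
\[
\Psi(z)=w_y\,\E\big[(\tau(z)\wedge t)^p\big],
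\]
which is nondecreasing. The tagged job contributes $\E\Psi(S)$ to $J_D(\pi^*)$. Its remaining size at time $v$ is $\int_0^S\one\{\tau(z)>v\}\,dz$, so it contributes $\mu_y\E\int_0^S\Psi(z)\,dz$ to $F(\pi^*)$.

We claim that $\Psi^{1/p}$ is subadditive. Give job $j$ the \emph{speed} $b_j=(w_j\mu_j)^{1/(p-1)}$, and let $b$ be the speed of the tagged job. The rule orders the jobs by speed times age, and is unchanged by how their attained service evolves. Give the tagged job infinite size, so that only jobs ahead of it in this order are ever served in its place. There are three kinds of other jobs.
\begin{itemize}
\item An earlier job starts ahead of the tagged job. If it falls behind, it stays behind.
\item A later job with speed at most $b$ is never ahead.
\item A job that arrives at time $u>0$ with speed $b'>b$ overtakes the tagged job at time $u/(1-b/b')$. It receives no service before then, and it stays ahead afterwards.
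\end{itemize}
Let $O(v)$ be the total size of the jobs that overtake by time $v$. By the mapping theorem \cite{LP}, the overtaking times, marked by type and size, form a Poisson process that is homogeneous in time. It is independent of the earlier jobs. Thus $O$ is a compound Poisson process in the filtration generated by the earlier jobs and the marked overtakings. The service received by the tagged job is continuous and adapted to this filtration. Hence, for $z>0$, $\tau(z)$ is a predictable stopping time, and almost surely it is not a jump time of $O$.

Define $B(z)=\inf\{v:v-O(v)\ge z\}$. If $\tau(z)<\iy$, no unfinished job is ahead of the tagged job at time $\tau(z)$. This has two consequences. First, $\tau(z)\ge z+O(\tau(z))$, so $B(z)\le\tau(z)$. Second, only new overtakers can delay the tagged job after $\tau(z)$.

Let $z,z'>0$, put $\sigma=\tau(z)\wedge t$, and let
\[
B'=\inf\{v:v-O(\sigma+v)+O(\sigma)\ge z'\}.
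\]
By the second consequence, $\tau(z+z')\wedge t\le\sigma+B'\wedge t$. By the strong Markov property, $B'$ has the law of $B(z')$, and $B(z')\le\tau(z')$. Minkowski's inequality now gives
\[
\Psi(z+z')^{1/p}\le\Psi(z)^{1/p}+\Psi(z')^{1/p},
\]
as claimed.

It follows that $\Psi(S)\le2^{p-1}\{\Psi(z)+\Psi(S-z)\}$ for $0<z<S$. Integrating over $z$, we get $S\Psi(S)\le2^p\int_0^S\Psi(z)\,dz$. Finally, $S$ and $\Psi(S)$ are nonnegatively correlated because $\Psi$ is nondecreasing. Therefore
\[
\E\Psi(S)\le\mu_y\E[S\Psi(S)]\le2^p\mu_y\E\int_0^S\Psi(z)\,dz .
\]
This proves \eqref{goalM}, and with it the theorem.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Aalto} S.~Aalto. Whittle index approach to the multi-class queueing systems with convex holding costs and IHR service times. \emph{Math. Methods Oper. Res.}, 2024.

\bibitem{AGNO} P.~S. Ansell, K.~D. Glazebrook, J.~Ni\~no-Mora, and M.~O'Keeffe. Whittle's index policy for a multi-class queueing system with convex holding costs. \emph{Math. Methods Oper. Res.}, 57:21--39, 2003.

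\bibitem{AS} R.~Atar and S.~Saha. Optimality of the generalized $c\mu$ rule in the moderate deviation regime. \emph{Queueing Syst.}, 87:113--130, 2017.

\bibitem{AAGKKV} B.~Awerbuch, Y.~Azar, E.~F. Grove, M.-Y. Kao, P.~Krishnan, and J.~S. Vitter. Load balancing in the $L_p$ norm. In \emph{Proc. 36th FOCS}, 1995.

\bibitem{BP} N.~Bansal and K.~Pruhs. Server scheduling to balance priorities, fairness, and average quality of service. \emph{SIAM J. Comput.}, 39:3311--3335, 2010.

\bibitem{BFLN} A.~Bar-Noy, A.~Freund, S.~Landa, and J.~Naor. Competitive on-line switching policies. \emph{Algorithmica}, 36:225--247, 2003.

\bibitem{BLMP} L.~Becchetti, S.~Leonardi, A.~Marchetti-Spaccamela, and K.~Pruhs. Online weighted flow time and deadline scheduling. \emph{J. Discrete Algorithms}, 4:339--352, 2006.

\bibitem{BH} P.~Brinch Hansen. An analysis of response ratio scheduling. In \emph{Proc. IFIP Congress}, 1971.

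\bibitem{BVW} C.~Buyukkoc, P.~Varaiya, and J.~Walrand. The $c\mu$ rule revisited. \emph{Adv. Appl. Probab.}, 17:237--238, 1985.

\bibitem{CS} A.~Cohen and S.~Saha. Asymptotic optimality of the generalized $c\mu$ rule under model uncertainty. \emph{Stochastic Process. Appl.}, 136:206--236, 2021.

\bibitem{DS} P.~Dietz and D.~Sleator. Two algorithms for maintaining order in a list. In \emph{Proc. 19th STOC}, 1987.

\bibitem{FK} R.~Fleischer and H.~Koga. Balanced scheduling toward loss-free packet queuing and delay fairness. \emph{Algorithmica}, 38:363--376, 2004.

\bibitem{GLHS} K.~Gurushankar, Z.~Li, M.~Harchol-Balter, and A.~Scheller-Wolf. LookAhead: the optimal non-decreasing index policy for a time-varying holding cost problem. arXiv:2601.08960, 2026.

\bibitem{HN} R.~Haji and G.~F. Newell. Optimal strategies for priority queues with nonlinear costs of delay. \emph{SIAM J. Appl. Math.}, 20:224--240, 1971.

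\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LGHS} Z.~Li, K.~Gurushankar, M.~Harchol-Balter, and A.~Scheller-Wolf. Improving upon the generalized c-mu rule: a Whittle approach. Preprint, 2025.

\bibitem{MS} A.~Mandelbaum and A.~L. Stolyar. Scheduling flexible servers with convex delay costs: heavy-traffic optimality of the generalized $c\mu$-rule. \emph{Oper. Res.}, 52:836--855, 2004.

\bibitem{SGH} Z.~Scully, I.~Grosof, and M.~Harchol-Balter. The Gittins policy is nearly optimal in the $M/G/k$ under extremely general conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 4(3), 2020.

\bibitem{STZ} D.~A. Stanford, P.~Taylor, and I.~Ziedins. Waiting time distributions in the accumulating priority queue. \emph{Queueing Syst.}, 77:297--330, 2014.

\bibitem{vM} J.~A. van Mieghem. Dynamic scheduling with convex delay costs: the generalized $c\mu$ rule. \emph{Ann. Appl. Probab.}, 5:809--833, 1995.

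\bibitem{WHO} A.~Wierman, M.~Harchol-Balter, and T.~Osogami. Nearly insensitive bounds on SMART scheduling. In \emph{Proc. ACM SIGMETRICS}, 2005.

\end{thebibliography}
\end{document}
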